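\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
\newcommand{\tn}{\widetilde{\mathcal{N}}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
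\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[The generalized Springer resolution for arbitrary orbits]
{Hodge modules and the generalized Springer resolution of an arbitrary nilpotent orbit cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tO$ be the universal cover of a nilpotent orbit $\co$ in a semisimple Lie algebra.
Graham constructed a variety $\tm$, proper and birational over $\Spec R(\tO)$ and finite over the
Jacobson--Morozov resolution of $\overline{\co}$, and analyzed it when $\co$ is principal.
We prove that for every orbit, in every type, $\tm$ has rational singularities and is flat over
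the Jacobson--Morozov resolution. This attaches to each irreducible local system on $\co$ a canonical
representation of a parabolic subgroup, and determines $R(\tO)$ as a graded module.
The canonical representation is a minimal lift in the sense of Sommers, and has the properties
he conjectured. For even orbits every minimal lift has these properties; for other orbits this can fail.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected semisimple group over $\C$, let $\co = G\cdot\nu$ be a nilpotent orbit
in its Lie algebra $\fg$, and let $\tO \to \co$ be the universal cover, with Galois group $C$.
Put $\cm = \Spec R(\tO)$. An $\mathfrak{sl}_2$-triple through $\nu$ gives a grading
$\fg = \bigoplus \fg_i$, a parabolic subgroup $P$ with Levi factor $L$, and a resolution
$\tn = G\times^P \fg_{\geq 2}$ of $\overline{\co}$. In \cite{Gra22}, Graham builds a diagram
\begin{equation}\label{e.diagram}
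\begin{CD}
\tm @>{\tilde\eta}>> \tn \\
@V{\tilde\mu}VV @VV{\mu}V \\
\cm @>{\eta}>> \overline{\co}
\end{CD}
\end{equation}
in which $\tilde\mu$ is proper and birational and $\tilde\eta$ is the quotient by $C$.
The singularities of $\tm$ are those of a finite cover $\cv$ of the vector space $\fg_2$.
If $\nu$ is principal then $\cv$ is toric, and Graham uses this to show that $\tm$ is an orbifold and to
compute $R(\tO)$. For the other orbits he obtains only that $\tm$ is normal.

We carry out the analysis for all orbits. We prove that \emph{$\tm$ always has rational singularities,
and $\tilde\eta$ is always flat} (Theorem \ref{t.main}). More precisely, each irreducible representation
$\tau$ of $C$ extends to a canonical irreducible representation $E_\tau$ of $L$, and
$\tilde\eta_*\sO_{\tm}$ is a sum of the vector bundles $\cl(E_\tau)$ on $\tn$ defined by these
representations. For $E = E_\tau$ we show that
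\begin{equation}\label{e.good}
H^0(\tn,\cl(E)) = \Ind_{G^\nu}^G \tau, \qquad H^i(\tn,\cl(E)) = 0 \quad (i>0).
\end{equation}
This determines $R(\tO)$ as a graded $G$-module (Theorem \ref{t.mult}). Ignoring the grading, the formula is
$$
R(\tO) = \sum_{\tau} \sum_j (-1)^j (\dim\tau)\, \Ind_L^G\big(E_\tau\otimes \Ext^j \fg_1^*\big).
$$
The proofs of these results use no classification. The orbifold property does not extend:
for an orbit of $\Spin_{15}$, the variety $\tm$ is not even log terminal (Proposition \ref{p.spin}).

Formulas of this kind go back to McGovern \cite{McG89}, who treated $R(\co)$, and Graham \cite{Gra92},
who treated the principal orbit. Ungraded formulas for birationally rigid covers in the linear classical groups
follow from \cite{LMM21}. The closest earlier work is that of Graham, Larson and San Miguel Malaney
\cite{GLS26}, who treat all orbits of $SL_n$. They use a cotangent bundle in place of $\tn$, and prove
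rational singularities for the resulting cover by computing discrepancies.
They leave open both the variety $\tm$ of \eqref{e.diagram} and the other types.

Sommers \cite{Som18} proved, case by case, that every $\tau$ has a \emph{lift}, that is, an extension to $L$.
He conjectured that the graded structure of $R(\tO)$ is computed on $\tn$ by lifts whose highest weights
have minimal length (\cite[Conjecture 4.2]{Som18}; see also \cite[Section 8]{GLS26}).
We take \eqref{e.good} as the statement in question. Minimal lifts are not unique, so one may ask
that \eqref{e.good} hold for some minimal lift, or for all of them. We settle both versions.
The lift $E_\tau$ is minimal, so the first version is always true. If $\co$ is even, then a lift satisfies
\eqref{e.good} if and only if it is minimal (Theorem \ref{t.minimal}).
The second version is false for a non-even orbit of $SL_9$ (Proposition \ref{p.sl9}).

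In place of toric geometry, we use the fact that $\cv$ is the normalization of a component of the fixed locus of
a $\Gm$-action on $\cm$. We first show that the Hodge groups $H^{p,q}$ of the intersection complex of $\cm$
vanish for $q>p$, and then pass to the fixed locus. For cotangent bundles of flag varieties, vanishing in this
range is due to Broer \cite{Bro97}. We deduce it from a Lefschetz symmetry of the intersection complex. This symmetry
was studied for symplectic varieties by Tighe \cite{Tig24}, who proved it between $1$-forms and
$(2n-1)$-forms, and by Xin \cite{Xin25}, who proved it in the presence of a symplectic resolution.
The passage to the fixed locus adapts the localization arguments of \cite{CL73} and \cite{AB84}.
A related vanishing for fixed loci in the Springer resolution underlies Propp's work on the coherent Springer sheaf
\cite{Pro23}.

Section \ref{s.prelim} fixes notation and proves a lemma on contracting actions. The vanishing theorem for $\cm$
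is in Section \ref{s.vanishing}, and fixed loci are treated in Section \ref{s.fixed}.
Section \ref{s.lifts} constructs the $E_\tau$ and gives the multiplicity formulas.
Section \ref{s.minimal} concerns minimal lifts, and Section \ref{s.examples} contains the two counterexamples.

\section{Preliminaries}\label{s.prelim}
All varieties are complex, and $R(X)$ is the ring of regular functions on $X$. Stabilizers are written as
superscripts, and the subscript $0$ on a group indicates its identity component. When $\Gm$ acts, a function,
form or cohomology class has \emph{degree} $w$ if pullback by $t$ multiplies it by $t^w$.
A subscript $w$ on a graded space indicates the part of degree $w$.

\subsection{Orbit covers}
Let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple through $\nu$, let $h(t)$ be the corresponding
cocharacter, and let $\fg_i$ be the $i$-eigenspace of $h$. The groups $L$, $U$ and $P = LU$ have Lie algebras
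$\fg_0$, $\fg_{>0}$ and $\fg_{\geq 0}$. The orbit $\co$ is \emph{even} if $\fg_i = 0$ for all odd $i$; in that case
$\tn = T^*(G/P)$. Choose a maximal torus $T\subset L$ and a Borel subgroup $T\subset B\subset P$, whose roots
we take to be positive. Let $W$ and $W_L$ be the Weyl groups of $G$ and $L$, and $\rho$ and $\rho_L$ their
half sums of positive roots. Lengths of weights refer to a $W$-invariant inner product.

We recall the construction of \cite[Section 7]{Gra22}. One has $G^\nu = L^\nu U^\nu$ and
$C = G^\nu/G^\nu_0 = L^\nu/L^\nu_0$, and $L\cdot\nu$ is an affine open subset of $\fg_2$.
Let $\cv$ be the normalization of $\fg_2$ in the function field of $L/L^\nu_0$. Letting $U$ act trivially on
$\cv$ and on $\fg_2 = \fg_{\geq 2}/\fg_{\geq 3}$, put
$$
\tm = G\times^P(\cv\times_{\fg_2}\fg_{\geq 2}).
$$
Locally, $\tm$ is the product of $\cv$ and a smooth variety. It is the normalization of $\tn$ in the function field of
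$\tO = G/G^\nu_0$, and $\cm$ is the normalization of $\overline{\co}$ in the same field. This gives
\eqref{e.diagram}, with $\tilde\mu$ proper and an isomorphism over $\tO$.

The formula $t\cdot gG^\nu_0 = g\,h(t)G^\nu_0$ defines an action of $\Gm$ on $\tO$, and hence on $\cm$.
It commutes with $G$ and $C$, and covers multiplication by $t^2$ on $\fg$. It defines the grading of $R(\tO)$.

A finite-dimensional $L$-module $E$ is a $P$-module with $U$ acting trivially. Let $\cl(E)$ be the pullback
of $G\times^P E$ to $\tn$, so that
$$
H^i(\tn,\cl(E)) = \bigoplus_k H^i(G/P,\Sym^k(\fg_{\geq 2}^*)\otimes E).
$$
We use the same notation on $T^*(G/P')$, for any parabolic $P'$ with Levi factor $L'$. There the Euler
characteristic of $\cl(E)$ is $\Ind_{L'}^G E$, by \cite[Lemma 2.1]{McG89}. The Koszul resolution of $\tn$
in $T^*(G/P)$ then gives
\begin{equation}\label{e.euler}
\sum_i(-1)^i H^i(\tn,\cl(E)) = \sum_j(-1)^j\Ind_L^G\big(E\otimes\Ext^j\fg_1^*\big).
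\end{equation}

\subsection{Hodge modules}
For a complex $K$ of mixed Hodge modules on a smooth variety $X$, put
$$
\Omega^p(K) = \gr^F_{-p}\DR(K)[p], \qquad H^{p,q}(K) = \mathbb{H}^q(X,\Omega^p(K)).
$$
Suppose $Z$ is normal of pure dimension $m$ and has a finite map to $X$. Let $I_Z$ be the direct image on $X$ of the
intersection complex of $Z$, shifted so that this complex is $\Q$ in degree $0$ on the smooth locus.
Let $Y\to Z$ be a projective resolution, and $f\colon Y\to X$ the composite.
We use the following results of Saito \cite{Sai88,Sai90}; see also \cite{KS21}.
\begin{enumerate}
\item[(H1)] The functor $\Omega^p$ is exact and commutes with proper direct images. One has
$\Omega^p(\Q_X) = \Omega^p_X$ and $H^{p,q}(K(c)[2c]) = H^{p+c,q+c}(K)$.
\item[(H2)] The complex $f_*\Q_Y$ is the direct sum of its shifted cohomology modules. These are pure, and $I_Z$ is the
sum of the summands with strict support of dimension $m$. In particular $H^{p,q}(I_Z) = 0$ if $p<0$ or $q<0$.
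\item[(H3)] The Grothendieck dual of $\Omega^p(I_Z)$ is $\Omega^{m-p}(I_Z)[m]$, and $\Omega^0(I_Z) = Rf_*\sO_Y$.
\item[(H4)] Let $(M,F)$ be the filtered right $\mathscr{D}_X$-module underlying $I_Z[m]$. Then $\Omega^p(I_Z)$ is
the Koszul complex with $\gr^F_{-p-j}M\otimes\Ext^jT_X$ in degree $m-p-j$, for the action of
$\Sym T_X$ on $\gr^F M$. In particular it lies in degrees at most $m-p$.
\end{enumerate}
If a group acts compatibly on $Z$ and $X$, then $(M,F)$ is equivariant, and the Lie algebra acts on $M$ through its
vector fields. These vector fields preserve $F$, so their symbols act by zero on $\gr^F M$.

\subsection{Contracting actions}
Let $\Gm$ act linearly on a vector space $S$ with positive weights. Let $Z\to S$ be finite and equivariant,
with $Z$ normal of pure dimension $m>0$. Put
$$
A^p = R\Gamma(S,\Omega^p(I_Z)), \qquad B^p = R\Gamma_{\{0\}}(S,\Omega^p(I_Z)).
$$

\begin{Lem}\label{l.cone}
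\textup{(a)} $H^q(A^p)_w = 0$ if $p+q>m$, or if $w<0$, or if $w=0$ and $p+q=m$.

\textup{(b)} $H^q(B^p)_w = 0$ if $p+q<m$, or if $w>0$, or if $w=0$ and $p+q=m$.
\end{Lem}

\begin{proof}
By (H3) and graded local duality, $H^q(B^p)_w$ is dual to $H^{m-q}(A^{m-p})_{-w}$, so (b) follows from (a).
The case $p+q>m$ of (a) is in (H4).

Choose an equivariant projective resolution $Y\to Z$. The components $Y_i$ of the fixed locus are projective, and
their attracting sets filter $Y$. Split the normal bundle of $Y_i$ as $N_+\oplus N_-$ according to the signs of the
weights, and let $c_i$ be the rank of $N_-$. As in \cite{Tel00}, we filter the cohomology of $\Omega^p_Y$ with
supports in the attracting set of $Y_i$, first by the order of pole along that set and then by the order of vanishing
along $Y_i$. This gives a spectral sequence, finite in each degree $w$, which starts from
$$
H^{*-c_i}\big(Y_i,\ \Omega^p_Y|_{Y_i}\otimes\Sym(N_+^*)\otimes\Sym(N_-)\otimes\det N_-\big).
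$$
The bundles $N_+^*$ and $N_-$ have positive degrees, and $\Ext^a N_-^*\otimes\det N_- = \Ext^{c_i-a}N_-$.
So the coefficient bundle has nonnegative degrees, and its part of degree $0$ is $\Omega_{Y_i}^{p-c_i}$.
It follows that $H^q(Y,\Omega^p_Y)_w = 0$ for $w<0$, and that
\begin{equation}\label{e.bb}
\sum_{p,q}\dim H^q(Y,\Omega^p_Y)_0 \leq \sum_i\dim H^*(Y_i,\C) = \dim H^*(Y,\C).
\end{equation}
The equality holds because the Bia{\l}ynicki-Birula decomposition of $Y$ is perfect \cite{HR15}.

Let $K$ run over the strict support summands of the cohomology modules of $f_*\Q_Y$, with their shifts.
These are canonical, hence equivariant. The spectral sequence from $\bigoplus_K H^{*,*}(K)$ to $H^*(Y,\Omega_Y^*)$ is
equivariant, and it degenerates by (H2). This proves (a) for $w<0$. By Cartan's formula, the cohomology of the
algebraic de Rham complex of $K$ is computed by its part of degree $0$. The Hodge filtration on that part gives
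$$
\dim\mathbb{H}^j(S,K) \leq \sum_{p+q=j}\dim H^{p,q}(K)_0 .
$$
Summing over $j$ and $K$ gives the reverse of \eqref{e.bb}, so each of these inequalities is an equality. Thus
$\sum_{p+q=m}\dim H^q(A^p)_0 = \dim\mathbb{H}^m(S,I_Z)$. Since the action is contracting, the last group is the stalk
of $\mathcal{H}^m(I_Z)$ at $0$. This is zero, by the support condition for an intersection complex of dimension $m>0$.
\end{proof}

\section{A vanishing theorem for $\cm$}\label{s.vanishing}
In this section we apply the notation above to the finite map $\cm\to\fg$, and write $I = I_\cm$.
Identify $\fg$ with $\fg^*$, and let $\Pi\in\Ext^2T_\fg$ be the Poisson bivector. It has degree $-2$ for our $\Gm$-action.

The commutator of $\Pi\wedge$ with the Koszul differential in (H4) is, up to sign,
$\sum_j \xi_j\otimes(\partial_j\wedge)$, where $\xi_j$ is the symbol of the Hamiltonian vector field of the
$j$-th linear coordinate. These vector fields generate the action of $G$, so they act by zero on $\gr^F M$. Hence
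$\Pi\wedge$ is a map of complexes
$$
\Pi\colon\Omega^p(I)\to\Omega^{p-2}(I).
$$

Consider in general bounded complexes $K^p$ of coherent sheaves on a smooth variety, with maps
$\Pi\colon K^p\to K^{p-2}$. We say that they are \emph{Lefschetz about $n$} at a point $y$ if
$\Pi^k\colon K^{n+k}\to K^{n-k}$ is a quasi-isomorphism near $y$ for all $k\geq 1$. By Nakayama's lemma, this is a
condition on the finite-dimensional spaces $H^*(K^p\otimes^L\C_y)$. It says that $\Pi$ is the lowering operator
for an action of $\mathfrak{sl}_2$ in which the $p$-th space has weight $p-n$.

\subsection{Restriction to a slice}
Let $x\in\overline{\co}$. Choose a triple $\{h_x,x,f_x\}$, and let $S = x+\fg^{f_x}$ be the Slodowy slice.
The cocharacter $t\mapsto(h_x(t)^{-1},t)$ of $G\times\Gm$ preserves $S$, and acts on it with origin $x$
and positive weights. The map $G\times S\to\fg$ is smooth, so $Z = \eta^{-1}(S)$ is normal of pure dimension
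$2n = \dim\co-\dim G\cdot x$. We view $I_Z$ as an object on $S$.

The slice is a Poisson transversal \cite[Section 3]{GG02}. That is, $T_\fg|_S = T_S\oplus N$, where $N$ is the image
of the conormal bundle under $\Pi$, and $\Pi|_S = \Pi_S+\Pi_N$ with $\Pi_S\in\Ext^2T_S$ and with $\Pi_N\in\Ext^2N$
nondegenerate. The bivector $\Pi_S$ has degree $-2$ for the contracting action.

\begin{Lem}\label{l.slice}
The bivector $\Pi_S$ acts on the complexes $\Omega^p(I_Z)$. For $y\in S$, these are Lefschetz about $n$ at $y$
if and only if the $\Omega^p(I)$ are Lefschetz about $\frac12\dim\co$ at $y$.
\end{Lem}

\begin{proof}
Let $i\colon S\to\fg$ be the inclusion, and $M_S$ the filtered module underlying $I_Z[2n]$. The pullback of $M$ under
the smooth map $G\times S\to\fg$ is $\omega_G\boxtimes M_S$. Hence $Li^*\gr^F M = i^*\gr^F M$, and up to a shift of
indices this is $\gr^F M_S\otimes\det N^*$ as a module over $\Sym T_S$. Both $N$ and the image of $\Pi_S$ lie in the
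$\sO_S$-span of the Hamiltonian vector fields of $\fg$, so they act by zero. Therefore $\Pi_S$ is a map of complexes, and
$$
Li^*\Omega^p(I) = \bigoplus_a\Omega^{p-a}(I_Z)\otimes\Ext^aN^*,
$$
with $\Pi$ acting as $\Pi_S\otimes1+1\otimes\Pi_N$. Contraction with $\Pi_N$ is the lowering operator for an action of
$\mathfrak{sl}_2$ on $\Ext^\bullet N_y^*$. Taking tensor products of representations proves one implication.
The other holds because $\Ext^\bullet N_y^*$ has a trivial summand, spanned by a primitive form of middle degree.
\end{proof}

\subsection{The vanishing theorem}

\begin{Thm}\label{t.vanishing}
The complexes $\Omega^p(I)$ are Lefschetz about $\frac12\dim\co$ at every point. Consequently
$H^{p,q}(I) = 0$ for $q>p$.
\end{Thm}

\begin{proof}
The set of points where the first assertion holds is $G$-stable, and contains $\co$ and the complement of
$\overline{\co}$. We use descending induction on the dimension of orbits. Let $x\in\overline{\co}\setminus\co$, and keep the
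notation above, so $n>0$. Every point of $S\cap\overline{\co}$ other than $x$ lies in an orbit of larger dimension than $G\cdot x$.
By induction and Lemma \ref{l.slice}, the cone of
$$
\Pi_S^k\colon\Omega^{n+k}(I_Z)\to\Omega^{n-k}(I_Z) \qquad (k\geq1)
$$
is supported at $x$. We must show that it is zero.

The global sections of the cone agree with its sections supported at $x$. Thus, in the notation of Lemma \ref{l.cone} with $m=2n$,
they are a sum of complexes
$$
K_w = \operatorname{Cone}\big(A^{n+k}_w\to A^{n-k}_{w-2k}\big)
    = \operatorname{Cone}\big(B^{n+k}_w\to B^{n-k}_{w-2k}\big).
$$
We apply that lemma in four cases.

If $w<0$, both terms in the first description vanish. If $w>2k$, both terms in the second vanish.

If $w=0$, the first description gives $K_w = A_0^{n+k}[1]$, which lies in degrees at most $n-k-1$.
On the other hand $B_0^{n+k}[1]$ and $B^{n-k}_{-2k}$ lie in degrees at least $n-k$. So $K_w=0$.

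If $0<w\leq2k$, the second description gives $K_w = B^{n-k}_{w-2k}$, which lies in degrees at least $n+k$.
On the other hand $A_w^{n+k}[1]$ lies in degrees at most $n-k-1$. Also $A^{n-k}_{w-2k}$ is zero for $w<2k$, and lies in
degrees at most $n+k-1$ for $w=2k$. So again $K_w=0$.

By Lemma \ref{l.slice}, this proves the first assertion. Put $m = \dim\co$. By (H4), $H^{p,q}(I)=0$ for $q>m-p$,
which proves the second assertion if $2p\geq m$. If $2p<m$, use the isomorphism $H^{p,q}(I)\cong H^{m-p,q}(I)$.
\end{proof}

By (H3), the case $p=0$ is Broer's theorem \cite{Bro98} that $\cm$ has rational singularities.
The next section needs all values of $p$.

\section{Fixed loci and the variety $\cv$}\label{s.fixed}
Let $\kappa$ be any cocharacter of $G\times\Gm$. In this section $\Gm$ acts on $\fg$ and $\cm$ through $\kappa$.
For a $\Gm$-variety $X$, let $X_r = X\times^{\Gm}(\C^{r+1}\setminus 0)$, a bundle over $\PP^r$ with fiber $X$.
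The finite map $\cm_r\to\fg_r$ defines $I_r = I_{\cm_r}$. (In this section $\fg_r$ denotes this bundle.)

\begin{Lem}\label{l.borel}
$H^{p,q}(I_r) = 0$ if $p<q<r$.
\end{Lem}

\begin{proof}
The filtered module underlying $I_r$ is obtained from $(M,F)$ by descent. Filter its Koszul complex (H4) by means of the
relative tangent sequence of $\fg_r\to\PP^r$. The graded pieces of $\Omega^p(I_r)$ are the descents of the complexes
$\Omega^{p-a}(I)$, tensored with the pullback of $\Omega^a_{\PP^r}$. After pushing forward to $\PP^r$, we find that
$H^{p,q}(I_r)$ is built from subquotients of the groups
$$
H^{p-a,j}(I)_w\otimes H^{q-j}(\PP^r,\Omega^a_{\PP^r}(w)).
$$
By Theorem \ref{t.vanishing} and (H2), the first factor vanishes unless $0\leq j\leq p-a$. In that case
$a<q-j<r$, and the second factor vanishes by Bott's formula.
\end{proof}

\begin{Thm}\label{t.fixed}
Let $Z^\circ$ be a connected component of the fixed locus of $\kappa$ in $\tO$, and let $Z$ be the normalization of its
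closure in $\cm$. Then $Z$ has rational singularities.
\end{Thm}

\begin{proof}
Choose an equivariant projective resolution $\widehat{\cm}\to\cm$ which is an isomorphism over $\tO$.
The closure $Y$ of $Z^\circ$ in $\widehat{\cm}$ is a component of the fixed locus. It is therefore smooth, and it is a
resolution of $Z$. Let $c$ be its codimension. The variety $Z$ is finite over the fixed subspace $\fg^\kappa$; put $J = I_Z$, an object
on $\fg^\kappa$. Since $Z$ is affine and normal, by (H3) it suffices to show that $H^{0,q}(J)=0$ for $q>0$.

Fix $q>0$ and take $r>q+c$. Consider the maps $a\colon\widehat{\cm}_r\to\fg_r$ and $b\colon Y_r = Y\times\PP^r\to\fg_r$,
and let $J_r = J\boxtimes\Q_{\PP^r}$. By (H2), $I_r$ is a summand of $a_*\Q$ and $J_r$ is a summand of $b_*\Q$.
Fix inclusions and projections for these summands. Together with the Gysin and restriction maps for
$Y_r\subset\widehat{\cm}_r$, they give a composite
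$$
\phi\colon J_r(-c)[-2c]\to b_*\Q(-c)[-2c]\to a_*\Q\to I_r\to a_*\Q\to b_*\Q\to J_r .
$$
Over the open subset of $\fg_r$ associated to $\fg\setminus(\overline{\co}\setminus\co)$, the summands are the whole
direct images. So on this open set $\phi$ is cup product with the Euler class $e$ of the normal bundle of
$Z^\circ\times\PP^r$ in $\tO_r$. Let $u\in H^2(\PP^r)$ be the hyperplane class. The K\"unneth component of $e$ in
$H^0(Z^\circ)\cdot u^c$ is, up to sign, the product of the weights of $\kappa$ on the normal bundle of $Z^\circ$.
This product is not zero.

The source and target of $\phi$ are supported on $\fg^\kappa\times\PP^r$, so $\phi$ comes from a morphism on that subvariety.
We push it forward to $\fg^\kappa$. The direct image of $J_r$ is $\bigoplus_{j=0}^r J(-j)[-2j]$. The component of $\phi$
from the summand $j=0$ of the source to the summand $j=c$ of the target is an endomorphism $\phi_0$ of $J(-c)[-2c]$.
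We have seen that $\phi_0$ is a nonzero scalar over a dense open subset of the support of $J$. Since $J$ is the intersection
complex of a local system, $\phi_0$ is an automorphism.

Now apply $H^{c,c+q}$. By (H1), the automorphism of $H^{0,q}(J)$ induced by $\phi_0$ factors through $H^{c,c+q}(I_r)$.
That group is zero by Lemma \ref{l.borel}.
\end{proof}

Suppose that $\kappa(t) = (\gamma(t)^{-2},t^k)$, where $\gamma$ is a cocharacter of $G$. Let $\fg = \bigoplus\fg(j)$
be the grading defined by $\gamma$, and $G(0)$ the centralizer of $\gamma$. Then $\fg^\kappa = \fg(k)$.
For $y\in\fg(k)$ we have $[\fg,y]\cap\fg(k) = [\fg(0),y]$. So the components of the fixed locus in $\tO$ are the $G(0)$-orbits
lying over $\co\cap\fg(k)$.

\begin{Cor}\label{c.v}
The variety $\cv$ has rational singularities.
\end{Cor}

\begin{proof}
Take $\gamma = h$ and $k=2$, and let $Z^\circ$ be the $L$-orbit of the base point of $\tO$. Then $Z^\circ = L/L^\nu_0$.
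The variety $Z$ is normal and finite over $\fg_2$, so $Z = \cv$.
\end{proof}

\begin{Cor}
For any $\Z$-grading of $\fg$ and any $k\neq0$, the normalization of each $G(0)$-orbit closure in $\fg(k)$
has rational singularities.
\end{Cor}

\begin{proof}
A multiple of the grading comes from a cocharacter, and the elements of $\fg(k)$ are nilpotent.
The normalization in question is the quotient of one of the varieties $Z$ by a finite group.
\end{proof}

For the gradings defined by a simple root in types $G_2$, $F_4$, $E_6$ and $E_7$, this was found case by case by
Kra\'skiewicz and Weyman \cite{KW12,KW13}.

\section{Lifts and multiplicity formulas}\label{s.lifts}
Let $\tau$ be an irreducible representation of $C$. A \emph{lift} of $\tau$ is an $L$-module whose restriction to $L^\nu$ is
isomorphic to $\tau$. A lift is necessarily irreducible. We call a lift $E$ \emph{good} if the higher cohomology of $\cl(E)$ vanishes
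and restriction to $\co$ is an isomorphism $H^0(\tn,\cl(E))\to\Ind_{G^\nu}^G\tau$. Put
$$
R_\tau = (R(\cv)\otimes\tau)^C\subset\Ind_{L^\nu}^L\tau, \qquad E_\tau = R_\tau/\mathfrak{m}R_\tau,
$$
where $\mathfrak{m}\subset R(\fg_2)$ is the ideal of the origin.

\begin{Thm}\label{t.main}
Let $\co$ be any nilpotent orbit.
\begin{enumerate}
\item The variety $\tm$ has rational singularities, and $\tilde\eta\colon\tm\to\tn$ is flat.
\item The $L$-module $E_\tau$ is a lift of $\tau$, and $R_\tau\cong R(\fg_2)\otimes E_\tau$. As $G\times C$-equivariant sheaves,
$$
\tilde\eta_*\sO_{\tm} = \bigoplus_\tau\cl(E_\tau)\otimes\tau^*.
$$
\item The lift $E_\tau$ is good.
\end{enumerate}
\end{Thm}

\begin{proof}
By Corollary \ref{c.v}, $\tm$ has rational singularities. In particular $\tm$ and $\cv$ are Cohen--Macaulay.
They are finite over the smooth varieties $\tn$ and $\fg_2$, hence flat over them. This proves (1).

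The module $R_\tau$ is a summand of $R(\cv)$, so it is projective over $R(\fg_2)$. It is graded by $h$, which is central in $\fl$ and acts
on $\fg_2$ by a nonzero scalar. Choose an $L$-equivariant section of $R_\tau\to E_\tau$. By the graded Nakayama lemma, it
induces an isomorphism $R(\fg_2)\otimes E_\tau\to R_\tau$. Over $L\cdot\nu$ the variety $\cv$ is $L/L^\nu_0$, so taking fibers at $\nu$
shows that $E_\tau$ restricts to $\tau$. We have $R(\cv) = \bigoplus R_\tau\otimes\tau^*$. Pulling this back to $\fg_{\geq2}$
and inducing from $P$ to $G$ completes the proof of (2).

A resolution of $\tm$ is also a resolution of $\cm$, and both varieties have rational singularities. Hence
$H^i(\tm,\sO_{\tm}) = H^i(\cm,\sO_\cm)$, which is $R(\tO)$ for $i=0$ and zero otherwise. Now tensor with $\tau$, take $C$-invariants, and use (2).
\end{proof}

Let $\lambda_\tau$ be the highest weight of $E_\tau^*$, and let $V_\beta$ be the irreducible $G$-module of highest weight $\beta$.
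Let $p_k(\xi)$ be the number of ways to write $\xi$ as an unordered sum of $k$ roots of $\fg_{\geq2}$.

\begin{Thm}\label{t.mult}
We have $R(\tO) = \bigoplus_\tau(\Ind_{G^\nu}^G\tau)\otimes\tau^*$, where
$$
\Ind_{G^\nu}^G\tau = \sum_j(-1)^j\Ind_L^G\big(E_\tau\otimes\Ext^j\fg_1^*\big).
$$
If $\co$ is even, the right side is $\Ind_L^GE_\tau$. In general, $\Ind_{G^\nu}^G\tau$ lies in the degrees $\lambda_\tau(h)+2k$, for $k\geq0$.
The multiplicity of $V_\beta^*$ in degree $\lambda_\tau(h)+2k$ is
$$
\sum_{w\in W}(-1)^{\ell(w)}\,p_k\big(w(\beta+\rho)-\lambda_\tau-\rho\big).
$$
\end{Thm}

\begin{proof}
The ungraded formula follows from Theorem \ref{t.main} and \eqref{e.euler}. The grading on $R(\tO)$ comes from the action on $\tm$ which
is $h(t)$ on $\cv$ and $t^2$ on $\fg_{\geq2}$. For this action, $\Sym^k(\fg_{\geq2}^*)\otimes E_\tau$ has degree $\lambda_\tau(h)+2k$.
By Theorem \ref{t.main}, its space of sections over $G/P$ equals its Euler characteristic. This is the Euler characteristic of
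$\Sym^k(\fg_{\geq2}^*)\otimes\C_{-\lambda_\tau}$ on $G/B$, which Bott's theorem evaluates as stated.
\end{proof}

To make the formula explicit, we identify $E_\tau$ among the lifts. Let $D_1,\dots,D_s$ be the components of
$\fg_2\setminus L\cdot\nu$. They are hypersurfaces, since $L\cdot\nu$ is affine. The group $L$ has finitely many orbits on $\fg_2$, so $D_i$ contains a
dense orbit $L\cdot x_i$. Choose a cocharacter $\gamma_i$ of $L^{x_i}$ which acts on the normal line $\fg_2/[\fl,x_i]$ with a weight $k_i>0$.
For example, take $\gamma_i = h-h_{x_i}$, where $h_{x_i}\in\fl$ belongs to a homogeneous triple through $x_i$.

\begin{Prop}\label{p.criterion}
A lift $E$ of $\tau$ is isomorphic to $E_\tau$ if and only if, for every $i$, the weights of $\gamma_i$ on $E^*$ lie in the interval $[0,k_i)$.
\end{Prop}

\begin{proof}
Both $R(\fg_2)\otimes E$ and $R_\tau$ are free $R(\fg_2)$-submodules of $\Ind_{L^\nu}^L\tau$, and $E\cong E_\tau$ exactly when they coincide.
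They agree over $L\cdot\nu$, so this can be checked at the generic points of the $D_i$. By equivariance, it can be checked on a curve transverse
to $D_i$ at $x_i$. Choose $z$ of $\gamma_i$-weight $k_i$ spanning the normal line. The curve $x_i+uz$ lies in $L\cdot\nu$ for $u\neq0$, and
\begin{equation}\label{e.curve}
x_i+t^{k_i}z = \gamma_i(t)(x_i+z).
\end{equation}
Thus $t\mapsto\gamma_i(t)$ lifts the curve to $L/L^\nu_0$ after the substitution $u = t^{k_i}$. If $v\in E$ has weight $-j$, the section $u^av$
corresponds on the lifted curve to the function $\gamma_i(t)^{-1}u^av = t^{k_ia+j}v$. The sections of $R_\tau$ are those for which this function is bounded.
Finally, the conditions $k_ia+j\geq0$ and $a\geq0$ on an integer $a$ are equivalent exactly when $0\leq j<k_i$.
\end{proof}

For the principal orbit, the criterion says that the coefficients of $\lambda_\tau$ in the simple roots lie in $[0,1)$.
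So the $\lambda_\tau$ are the weights called $\lambda_R$ in \cite{Gra22}.

\section{Minimal lifts}\label{s.minimal}
The \emph{length} of a lift is the length of its highest weight. A lift of $\tau$ is \emph{minimal} if no lift of $\tau$ is shorter.
The goal of this section is the following.

\begin{Thm}\label{t.minimal}
\begin{enumerate}
\item For every orbit and every $\tau$, the good lift $E_\tau$ is minimal.
\item If $\co$ is even, then a lift is good if and only if it is minimal.
\end{enumerate}
\end{Thm}

The lifts for a product of groups are the outer tensor products of lifts for the factors. So in the proof we may assume that $G$ is simple.

\subsection{Perverse coherent sheaves}
Let $\cn$ be the nilpotent cone. We recall some results of Bezrukavnikov \cite{Bez03}. A complex $K\in D^b\mathrm{Coh}^G(\cn)$ is \emph{perverse} if
the support of $\mathcal{H}^i(K)$ has codimension at least $2i$ in $\cn$ for all $i$, and the same holds for $R\mathcal{H}om(K,\sO_\cn)$.
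The perverse complexes form an abelian category of finite length, with Grothendieck group $K^G(\cn)$.
Its simple objects $\IC(\co',\sigma)$ are indexed by orbits and irreducible representations of their stabilizers.

They can also be indexed by dominant weights, as $\IC_\beta$, in such a way that the following holds.
There is a class in $K^G(\cn)$ whose $G$-module of sections is $\Ind_T^G\C_\beta$, and it equals $[\IC_\beta]$ plus a combination of
$[\IC_{\beta'}]$ with $\beta'<\beta$. In particular, a class in $K^G(\cn)$ is determined by its virtual $G$-module of sections.

Let $\cf_\tau = (\eta_*\sO_\cm\otimes\tau)^C$, regarded as a sheaf on $\cn$. Its sections are $\Ind_{G^\nu}^G\tau$, and a lift $E$ is good if and only if
$R\mu_*\cl(E)\cong\cf_\tau$. The sheaf $\cf_\tau$ is Cohen--Macaulay with support $\overline{\co}$. If $2d = \codim_\cn\co$, then $\cf_\tau[-d]$ and its dual are
both sheaves placed in degree $d$, with no associated points on the boundary. Hence $\cf_\tau[-d] = \IC(\co,\tau)$.

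\begin{Prop}\label{p.rigid}
Let $P'$ be any parabolic subgroup, with Levi factor $L'$ and moment map $\mu'\colon T^*(G/P')\to\cn$. Let $E\neq0$ be a finite-dimensional $L'$-module,
and let $2d'$ be the codimension of the image of $\mu'$. Then $R\mu'_*\cl(E)[-d']$ is perverse.
If $\Ind_{L'}^GE\cong\Ind_{G^\nu}^G\tau$, then $R\mu'_*\cl(E)\cong\cf_\tau$, and so $\cl(E)$ has no higher cohomology.
\end{Prop}

\begin{proof}
The map $\mu'$ is semismall, so the support of $R^i\mu'_*\cl(E)$ has codimension at least $2i$ in its image. The canonical bundle of $T^*(G/P')$ is trivial,
so the dual of $K = R\mu'_*\cl(E)[-d']$ is $R\mu'_*\cl(E^*)[-d']$. Hence $K$ is perverse. Under the hypothesis, $[K] = \pm[\IC(\co,\tau)]$, because the two
classes have the same sections up to sign. A perverse object with this class is isomorphic to $\IC(\co,\tau)$. Comparing supports gives $d'=d$.
\end{proof}

For $G = SL_n$, this gives cohomology vanishing for every pair $(L',\mu')$ conjugate to one of the pairs $(L,\mu_j)$ of \cite{GLS26},
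and every parabolic with Levi factor $L'$; compare \cite[Conjecture 8.1]{GLS26}.

Suppose $\co$ is even. For any $L$-module $E$, the multiplicity of $\IC(\co,\sigma)$ in $R\mu_*\cl(E)[-d]$ is the multiplicity of $\sigma$ in $E|_{L^\nu}$.
Conjugating $E$ by an element of $N_G(L)$ does not change $\Ind_L^GE$. We obtain the following facts for even orbits.
\begin{enumerate}
\item[(E1)] Conjugation by $N_G(L)$ does not change $E|_{L^\nu}$, and it takes good lifts to good lifts.
\item[(E2)] If $E$ is a good lift of $\tau$, then $E^*$ is a good lift of $\tau^*$. (Apply Grothendieck duality.)
\end{enumerate}

\begin{Lem}\label{l.norm}
Let $\co$ be any orbit. Let $\lambda$ and $\lambda'$ be the highest weights of $E_\tau$ and of another lift $E'$ of $\tau$.
Then $|\lambda+2\rho_L|\leq|\lambda'+2\rho_L|$.
\end{Lem}

\begin{proof}
First suppose $\co$ is even. We have
$$
\Ind_L^GE' = \sum_{w\in W_L}(-1)^{\ell(w)}\Ind_T^G\C_{\lambda'+\rho_L-w\rho_L},
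$$
and $\lambda'+2\rho_L$ is strictly longer than the other weights in this sum. Thus every composition factor $\IC_\beta$ of $R\mu_*\cl(E')[-d]$ satisfies
$|\beta|\leq|\lambda'+2\rho_L|$, and equality holds for one of them. Since $E_\tau$ is good, applying this to $E_\tau$ shows that
$\IC(\co,\tau) = \IC_\beta$ with $|\beta| = |\lambda+2\rho_L|$. As $\IC(\co,\tau)$ is also a composition factor for $E'$, the inequality follows.

In general, $\fg_{\mathrm{ev}} = \bigoplus\fg_{2i}$ is a reductive subalgebra containing $\fl$ and the triple. Its center lies in $\fl^\nu$, so it acts by zero on every lift.
Let $G'$ be the simply connected group with Lie algebra $[\fg_{\mathrm{ev}},\fg_{\mathrm{ev}}]$. Then $\nu$ is even for $G'$, and its component group there surjects onto $C$.
Lifts of $\tau$ pull back to lifts of the pullback of $\tau$, with the same highest weights. The module $R_\tau$ is unchanged, and hence so is $E_\tau$.
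So the even case applies.
\end{proof}

\subsection{The shape of a lift}
Let $\Lambda$ be the group of characters of $L$ which are trivial on $L^\nu$. It is freely generated by the characters $\chi_1,\dots,\chi_s$ of the
equations of $D_1,\dots,D_s$. The next lemma is the only place where we use the classification of nilpotent orbits, for which we refer to \cite{CM93}.

\begin{Lem}\label{l.shape}
Let $G$ be simple, and let $E$ be a lift of $\tau$ with highest weight $\lambda$.
\begin{enumerate}
\item The weights of $E$ form one $W_L$-orbit, and $(\lambda,\rho_L)$ depends only on $\tau$.
\item If $\co$ is even, then $E = E''\otimes\chi$ for some good lift $E''$ of $\tau$ and some $\chi\in\Lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\dim\tau=1$, both statements are immediate. Assume $\dim\tau>1$.

Suppose $G$ is classical. Then $G$ is a spin group, and $\tau$ is nontrivial on the kernel of the map to the special orthogonal group.
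Let $V_k$ be the $k$-eigenspace of $h$ in the vector representation. Then $r = \dim V_0$ is the number of odd parts of the partition of $\nu$.
The group $C$ is a central extension, by a group of order $2$, of an elementary abelian $2$-group of order at most $2^{r-1}$.
Hence $r\geq3$ and $\dim\tau\leq2^{\lfloor(r-1)/2\rfloor}$. A representation of $\Spin(V_0)$ which does not factor through $SO(V_0)$ has at least this dimension,
with equality only for a spin or half-spin representation $\Sigma$. Therefore
$$
E = \Sigma\otimes\bigotimes_{k>0}\det(V_k)^{a_k}, \qquad a_k\in\tfrac12+\Z,
$$
which proves (1). As $L^\nu$-modules $V_k\cong V_{-k} = V_k^*$, so $\det(V_k)^2\in\Lambda$. Thus we can make each $a_k$ equal to $\pm\frac12$ by a twist from $\Lambda$.
There is an element of $N_G(L)$ which exchanges $V_k$ with $V_{-k}$, acts on $V_0$ by the identity or a reflection, and fixes the other eigenspaces.
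Using these elements we can make each $a_k$ equal to $\frac12$. Then $\Sigma$ is determined by the action of the center of $G$, hence by $\tau$.
So $E$ and $E_\tau$ lie in one orbit of $N_G(L)\ltimes\Lambda$, and (2) follows from (E1).

Suppose $G$ is exceptional. Then $C$ is $S_3$, $S_3\times\Z/2$, $S_4$ or $S_5$, and $\tau$ is self-dual. There are three cases.

(i) If $\dim\tau=2$, then $[L,L]$ acts on $E$ through the standard representation of a factor of type $A_1$.
For $G_2(a_1)$ and $F_4(a_3)$ there is only one such factor, and the remaining groups are simply laced.

(ii) If $\dim\tau=3$, the orbit is $F_4(a_3)$ and $L$ has type $A_1+A_2$. By Theorem \ref{t.main}, a twist of the standard representation of the $A_1$ factor
restricts to the two-dimensional representation of $S_4$. Its symmetric square is therefore reducible on $L^\nu$. So $[L,L]$ acts on $E$ through the standard
representation of $A_2$ or its dual.

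(iii) If $\dim\tau\geq4$, the orbit is $E_8(a_7)$ and $L$ has type $A_3+A_4$. According as $\dim\tau$ is $4$, $5$ or $6$, the group $[L,L]$ acts through $\C^4$, $\C^5$
or $\Ext^2\C^4$, up to duality.

This proves (1). Among the even orbits in (i), only $E_8(a_6)$ has more than one factor of type $A_1$. For this orbit the simple roots of $L$ are those numbered $1,2,3,5,6,8$ by Bourbaki.
The longest element of the $A_4$ on $\{5,6,7,8\}$ carries $L$ to the Levi subgroup on $\{1,2,3,5,7,8\}$. The longest element of the $D_5$ on $\{1,\dots,5\}$ normalizes the
latter and exchanges the nodes $2$ and $5$. So $N_G(L)$ exchanges the two factors of type $A_1$.

By (E1) and (E2), in every even case there is now a good lift $E''$ with $E = E''\otimes\chi$ for a character $\chi$ of $L$. Then $\tau\otimes\chi\cong\tau$ on $L^\nu$.
If $\chi\notin\Lambda$, it follows that $\chi$ restricts to the sign character, that $\dim\tau$ is $2$ or $6$, and that $\det\tau$ is the sign character.
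In these cases $(E'')^* = E''\otimes\psi$ for a character $\psi$ with $\psi^{(\dim\tau)/2} = (\det E'')^{-1}$. So $\psi$ also restricts to the sign character.
Hence $E = (E'')^*\otimes\chi\psi^{-1}$ with $\chi\psi^{-1}\in\Lambda$, and (E2) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t.minimal}}
Part (1) follows from Lemma \ref{l.norm} and Lemma \ref{l.shape}(1).

For (2), let $\co$ be even. The shortest highest weight of a constituent of $\Ind_L^GE$ is $W$-conjugate to the highest weight of $E$.
If $E$ is good, then $\Ind_L^GE\cong\Ind_L^GE_\tau$. So $E$ has the same length as $E_\tau$, and is minimal.

For the converse we use a theorem of Namikawa \cite[Theorem 1.1 and Section 2]{Nam10}. The $\chi_i$ are, up to sign, the classes in $H^2(\tn)$ of the exceptional divisors of $\mu$.
Restricting classes to the resolved slices of the orbits of codimension $2$ gives a quotient of $H^2(\tn,\C)$, with a basis given by the images of the $\chi_i$.
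Namikawa's theorem says that $N_G(L)/L$ acts on this quotient as a Weyl group, in which each $\chi_i$ is the root of a reflection.
By (E1), $N_G(L)$ preserves $\Lambda$. So it acts on $\Lambda\otimes\R$ by isometries, and contains the reflections in the $\chi_i$.
The conjugates of the $\chi_i$ are primitive in $\Lambda$. Hence they form a crystallographic root system with root lattice $\Lambda$.

For such a system, the shortest vectors in any coset $z+\Lambda$ of $\Lambda\otimes\R$ are conjugate under the Weyl group. Indeed, a shortest vector pairs with every coroot to give at most $1$.
So its dominant conjugate lies in the closed fundamental alcove, which meets each orbit of the affine Weyl group once.

Now let $E$ be minimal, and write $E = E''\otimes\chi$ as in Lemma \ref{l.shape}(2). Let $z$ and $z''$ be the projections of the highest weights of $E$ and $E''$ orthogonal to the roots of $L$.
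They lie in $\Lambda\otimes\Q$, since $\det\tau$ has finite order. Both lifts are minimal, so $z$ and $z''$ are shortest vectors in the same coset of $\Lambda$.
After conjugating $E''$ by $N_G(L)$, we may assume that $z''=z$; by (E1), $E''$ is still a good lift.
The highest weights of $E$ and $E''$ now differ by a rational combination of roots of $L$. The difference is in the root lattice of $G$, since both modules have the central character of $\tau$.
So it is in the root lattice of $L$. Both modules are minuscule for $L$ by Lemma \ref{l.shape}(1), and therefore $E\cong E''$. \qed

\begin{rem}
For the principal orbit, Theorem \ref{t.minimal}(1) says that each $\lambda_R$ is a shortest weight in its coset modulo the root lattice. So it is conjugate to the minimal dominant weight in that coset.
This is \cite[Proposition 5.8]{Gra22}, where it is checked type by type. The proof above needs no classification when $\dim\tau=1$.
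\end{rem}

\section{Two counterexamples}\label{s.examples}
We first show that evenness cannot be dropped from Theorem \ref{t.minimal}(2).

\begin{Prop}\label{p.sl9}
For the orbit of $SL_9$ with partition $(6,3)$, there is a minimal lift $E$ such that $H^i(\tn,\cl(E))\neq0$ for some odd $i$.
\end{Prop}

\begin{proof}
Here $h = \operatorname{diag}(5,3,2,1,0,-1,-2,-3,-5)$, so $P=B$. The roots of $\fg_1$ are the simple roots $\alpha_2,\dots,\alpha_7$.
The larger Jordan block occupies the positions $1,2,4,6,8,9$. The group $L^\nu$ consists of scalars $(t_1,t_2)$ on the two blocks with $t_1^6t_2^3=1$.
Let $\beta = \epsilon_1+\epsilon_3+\epsilon_9$ and $E = \C_{-\beta}$. On $L^\nu$ the weight $\beta$ is $t_1^2t_2$, which is a character of $C = \Z/3$.
So $E$ is a lift, and it is minimal because $\beta$ is minuscule.

Let $V = \Ext^3\C^9$. By \eqref{e.euler}, the multiplicity of $V^*$ in the Euler characteristic of $\cl(E)$ is the number of subsets $J\subset\{2,\dots,7\}$, counted with the sign
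$(-1)^{|J|}$, for which $\beta+\sum_{j\in J}\alpha_j$ is a weight of $V$. If $j$ is the largest element of $J$, the coordinate in position $j+1$ is negative unless $j=2$.
So only $\emptyset$ and $\{2\}$ contribute, and the multiplicity is $0$.

On the other hand, $\epsilon_2-\epsilon_4$, $\epsilon_4-\epsilon_6$, $\epsilon_6-\epsilon_8$ and $\epsilon_8-\epsilon_9$ are roots of $\fg_2$. The product of the corresponding coordinates
is a $B$-eigenvector in $\Sym^4(\fg_{\geq2}^*)$. It gives an embedding of $\C_{-\epsilon_1-\epsilon_2-\epsilon_3}$ in $\Sym^4(\fg_{\geq2}^*)\otimes E$. By the Borel--Weil theorem,
$V^*$ occurs in $H^0(\tn,\cl(E))$. It must therefore also occur in some odd degree.
\end{proof}

We do not determine here which minimal lifts other than $E_\tau$ are good when $\co$ is not even.
Finally, we show that the orbifold statement of \cite[Proposition 4.4]{Gra22} does not extend to all orbits.

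\begin{Prop}\label{p.spin}
For the orbit of $\Spin_{15}$ with partition $(9,5,1)$, the variety $\tm$ is not log terminal. In particular, it is not locally a quotient of a smooth variety by a finite group.
\end{Prop}

\begin{proof}
It suffices to show that $\cv$ is not log terminal. An element of $\fg_2$ is a chain of linear maps
$V_{-8}\to V_{-6}\to V_{-4}\to V_{-2}\to V_0$ between spaces of dimensions $1,1,2,2,3$. We work on the open set where all the maps are injective.
The images of $V_{-6}$ and $V_{-2}$ are then a line $\ell$ and a plane $H\supset\ell$ in the quadratic space $V_0$. The complement of $L\cdot\nu$ in this open set
consists of the divisor $D_1$ where $\ell$ is isotropic and the divisor $D_2$ where $H$ is degenerate.

A general point of either divisor is fixed by a cocharacter $\gamma$ of $SO_{15}$ which commutes with $h$ and has weights $(1,0,-1)$ on $V_0$.
For $D_1$, its weights are $(1,-1)$ on $V_{-2}$ and $V_{-4}$, and $1$ on $V_{-6}$ and $V_{-8}$. For $D_2$, its weights are $(1,0)$ on $V_{-2}$ and $V_{-4}$, and $0$ on $V_{-6}$ and $V_{-8}$.
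In both cases $\gamma$ has weight $\pm2$ on the normal line, and its weights on a maximal isotropic subspace have odd sum. So $\gamma$ does not lift to $\Spin_{15}$.
The lift $\tilde\gamma$ of $\gamma^{\pm2}$ has weight $4$ on the normal line. By \eqref{e.curve}, the monodromy around the divisor is $\tilde\gamma(\sqrt{-1})$, whose square is the nontrivial central element
$\tilde\gamma(-1)$. The group $L^\nu$ is finite, so the monodromy has order $4$ in $C$. Thus, over our open set, $K_\cv$ is the pullback of $K_{\fg_2}+\frac34D_1+\frac34D_2$.

Consider a point where $\ell$ is isotropic and $H = \ell^\perp$. Near it choose a basis $v_1,v_2$ of $H$ with $v_1\in\ell$ and $(v_2,v_2)=1$. The functions $a = (v_1,v_1)$ and $b = (v_1,v_2)$ are part of
a system of local analytic coordinates, and the divisors are $a=0$ and $a=b^2$. The monomial valuation giving $a$ and $b$ the values $2$ and $1$ has log discrepancy
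$3-\frac34(2+2) = 0$ for the pair $(\fg_2,\frac34D_1+\frac34D_2)$. So this pair is not Kawamata log terminal, and by \cite[Proposition 5.20]{KM98}, $\cv$ is not log terminal.
Finite quotient singularities are log terminal, which gives the last assertion.
\end{proof}

\end{document}
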